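\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\tO{\widetilde{O}}
\def\hO{\widehat{O}}
\def\dtv{d_{\mathrm{TV}}}
\def\tab{\mathsf{tab}}
\def\Correct{\textup{\texttt{Correct}}}
\def\Guess{\textup{\texttt{Guess}}}
\def\FindKeys{\textup{\texttt{FindKeys}}}
\def\TableCount{\textup{\texttt{TableCount}}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\key}{key}

\title{Approximate Counting with Exponent $4/3$\\ in Bounded-Degree Spin Systems}
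\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the time needed to approximate the partition function of a spin system on an $n$-vertex graph of bounded degree. The main example is the hard-core model, whose partition function is the total weight of the independent sets when a set $I$ has weight $\lambda^{|I|}$.

For relative error $\eps$, simulated annealing takes $\tO(n^2/\eps^2)$ time at every fugacity $\lambda$ below the uniqueness threshold. The best bound known throughout this range is $\tO(n^{2-x}\eps^{-2(1-x)})$, due to [Chen, Chen, Liu, Zhang '26] and [Davies, Tan '26]. The saving $x$ tends to zero as $\lambda$ approaches the threshold, and also as the degree grows.

We give an algorithm that runs in $O(n^{4/3+c}\eps^{-2/3-c})$ time for every constant $c>0$, whatever the degree bound and the distance to the threshold. It applies to all permissive spin systems of bounded degree with decaying total influence. These include proper colorings with $q\ge 11\Delta/6$ colors on graphs of maximum degree $\Delta$, and matchings at every activity. The algorithm uses Monte Carlo samples to locate the significant coefficients of the conditional marginals, computes these coefficients by deterministic propagation, and uses them as a control variate. It calls the recent subexponential algorithm for exact counting as a black box, on instances of logarithmic size.
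\end{abstract}

\section{Introduction}\label{sec:intro}

Approximating a partition function is a basic task in combinatorics, statistical physics and probabilistic inference. The standard test case is the \emph{hard-core model}. Given a graph $G$ and a fugacity $\lambda>0$, its partition function is $Z=\sum_I\lambda^{|I|}$, where $I$ ranges over the independent sets of $G$. On graphs of maximum degree $\Delta\ge3$, one can approximate $Z$ in polynomial time when $\lambda$ is below the uniqueness threshold
\[
\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}
\]
\cite{Wei06}, and the problem is NP-hard above it \cite{Sly10,SS14}. As in \cite{AFFGW25,CCLZ26}, we treat the degree bound and the weights as constants.

Our concern is the exponent of the running time. We want an estimate $\hat Z$ that has relative error at most $\eps$ with constant probability. One sample from the model costs $\tO(n)$ time \cite{CLV21}, and simulated annealing \cite{SVV09} turns this into an $\tO(n^2/\eps^2)$-time counting algorithm. Subquadratic time was first reached for small fugacities \cite{AFFGW25,CCLZ26}. Very recently, Davies and Tan \cite{DT26} constructed a perfect marginal sampler for all $\lambda<\lambda_c(\Delta)$. With a reduction from \cite{CCLZ26}, it gives the time bound
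\[
\tO\left(n^{2-x}\eps^{-2(1-x)}\right)\quad\text{for }\lambda\le(1-4\delta_0)\lambda_c(\Delta),\qquad
x=\frac{\log\big(1/(1-\delta_0)\big)}{\log\big(\Delta/(1-\delta_0)\big)}.
\]

Here $x=O(\delta_0/\log\Delta)$, so the exponent tends to $2$ both near the threshold and for large degrees. To our knowledge, it has remained open whether a single exponent below $2$ works in the whole uniqueness regime, even for $\Delta=3$. The same question arises for colorings and matchings.

\subsection{Our Results}

We answer this question with the exponent $4/3$, up to an arbitrarily small constant. The result holds for general spin systems under a standard correlation decay condition. Section~\ref{sec:prelim} defines the terms.

\begin{theorem}\label{thm:main}
Fix integers $q\ge2$ and $\Delta\ge3$, a finite set $\mathcal W$ of nonnegative rationals, a function $\delta(R)=o(1/R)$, and a constant $c>0$. There is a randomized algorithm with the following guarantee. Its input is $\eps\in(0,1)$ and a permissive spin system with $n$ vertices, $q$ spins, maximum degree at most $\Delta$, weights in $\mathcal W$, and influence decay at rate $\delta$. It runs in time
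\[
O\left(n^{4/3+c}\,\eps^{-2/3-c}\right)
\]
and outputs $\hat Z$ such that $\Pr\{|\hat Z-Z|\le\eps Z\}\ge3/4$.
\end{theorem}

Influence decay is known for many models, which gives the following consequence. A fuller list is Corollary~\ref{cor:formal}.

\begin{corollary}[Informal]\label{cor:informal}
On graphs of maximum degree $\Delta$, the time bound of Theorem~\ref{thm:main} holds for the hard-core model at every $\lambda<\lambda_c(\Delta)$, for proper $q$-colorings with $q\ge11\Delta/6$, and for matchings at every activity.
\end{corollary}

The degree, the weights and the decay rate enter only the constant factor. The dependence on $\eps$ is also better than $1/\eps$, whereas averaging independent samples costs $1/\eps^2$.

The proof uses one deep external result, the subexponential algorithm for exact counting behind the recent refutation of the Exponential Time Hypothesis \cite{Ant26,Ope26,Gas26}. These works are preprints at the time of writing, and Theorem~\ref{thm:subexp} states exactly what we take from them. The constant factor in Theorem~\ref{thm:main} is enormous, and we do not claim that $4/3$ is optimal.

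\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation, reviews earlier work, and states the two tools we need: influence decay and subexponential exact counting. Section~\ref{sec:upper} describes the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:models} applies it to specific models. Appendix~\ref{sec:appendix} proves two lemmas that concern only the spin system.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $G=(V,E)$ have vertex set $V=\{1,\dots,n\}$ and maximum degree at most $\Delta$. We write $B_j(v)$ and $S_j(v)$ for the ball and the sphere of radius $j$ around $v$, so $|B_j(v)|\le\Delta^{j+1}$ and $|S_j(v)|\le\Delta^j$. The $j$-th harmonic number is $H_j$. For $0<\vartheta\le1$ and real $j\ge0$, expanding $(1+\vartheta)^M$ shows that
\begin{equation}\label{eqn:subsets}
\text{a set of size $M$ has at most $\vartheta^{-j}e^{\vartheta M}$ subsets of size at most $j$.}
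\end{equation}

\paragraph{Spin Systems and Pinnings.}
A \emph{spin system} on $G$ has weight functions $\psi_v:[q]\to\mathcal W$ for $v\in V$ and $\psi_e:[q]^2\to\mathcal W$ for $e\in E$. A configuration $\sigma\in[q]^V$ has weight
\[
\wt(\sigma)=\prod_{v\in V}\psi_v(\sigma_v)\prod_{e=uv\in E}\psi_e(\sigma_u,\sigma_v).
\]
The partition function is $Z=\sum_\sigma\wt(\sigma)$, and the Gibbs distribution is $\mu=\wt/Z$.

A \emph{pin} is a pair $x=(v,a)\in V\times[q]$. A \emph{pinning} $\alpha$ is a set of pins on distinct vertices, and $\dom\alpha$ is the set of these vertices. We write $\mu(\alpha)$ for the probability that a configuration agrees with $\alpha$, and call $\alpha$ \emph{feasible} if $\mu(\alpha)>0$. The notation $\alpha+\beta$ means the union of two pinnings with disjoint domains. Saying that $\alpha+\beta$ is feasible includes this disjointness. The marginal at $u$ given $\alpha$ is $\mu_u^\alpha$.

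The system is \emph{permissive} if, for every vertex $v$ and every assignment to its neighbors, some spin at $v$ gives positive weight to $v$ and to all its edges. We use two standard consequences (see \cite[Section 2]{CFGZZ24}).
\begin{itemize}
\item A pinning is feasible if and only if all vertices and edges inside its domain have positive weight. Indeed, such a pinning can be extended greedily.
\item There is a rational constant $b\in(0,1)$, depending only on $q,\Delta,\mathcal W$, such that $\mu(x\mid\alpha)\ge b$ whenever $\alpha+x$ is feasible. To see this, condition further on all spins at distance at least $2$ from the vertex of $x$. The pin $x$ stays feasible, and only constantly many spins remain free.
\end{itemize}

\paragraph{Computational Model.}
We use a RAM with words of $O(\log(n/\eps))$ bits that can draw uniform random integers. The graph is given by adjacency lists, and $\hat Z$ is output as a floating-point number. Unless stated otherwise, constants depend only on $q,\Delta,\mathcal W,\delta$.

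\subsection{Literature Review}

The classical route to counting is through sampling \cite{JVV86,SVV09}. It uses about $n/\eps^2$ samples, each costing at least linear time. Deterministic algorithms based on correlation decay \cite{Wei06,CFGZZ24} or on zero-freeness \cite{PR17} run in polynomial time, with exponents that grow as the decay weakens. Yin and Zhang \cite{YZ26} recently removed the dependence of such exponents on the degree for several models.

Anand, Feng, Freifeld, Guo and Wang \cite{AFFGW25} obtained subquadratic time for the hard-core model with $\lambda=o(\Delta^{-3/2})$. For very small $\lambda$, their exponent and Weitz's are below $4/3$, and we do not improve on them there. Chen, Chen, Liu and Zhang \cite{CCLZ26} showed how to turn perfect marginal samplers, such as that of Anand and Jerrum \cite{AJ22}, into subquadratic counting algorithms. They covered $\lambda<1/(\Delta-1)$ and colorings with $q>65\Delta$, among other models. Such samplers are now known throughout the uniqueness regime \cite{DT26} and under coupling independence \cite{ELS26}. The saving in the reductions of \cite{CCLZ26} depends on the decay rate and vanishes with it. For matchings, Miao and Yin \cite{MY26} obtain $\tO(n^2/\eps^2)$ time with no degree bound.

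Several of our ingredients have precedents. The local recursion in Lemma~\ref{lem:local} is a linear form of the sphere coupling of \cite{CLMM23,CFGZZ24}. Computing a deterministic local approximation and sampling a correction to it recursively is the approach of \cite{DT26}. The sparsity argument in Lemma~\ref{lem:keys} is a variant of the polynomial expansion of shallow decision trees \cite{KM93}. To our knowledge, the reduction to small pinnings (Lemma~\ref{lem:closure}) and the table of marginals built on it are new.

\paragraph{Other Related Work.}
Two techniques come from local PageRank estimation. Lofgren, Banerjee and Goel \cite{LBG16} compute a deterministic approximation with uniformly small residuals, and then estimate only the residual part by sampling. Thorup, Wang, Wei and Yang \cite{TWWY25} run a Monte Carlo phase first, to single out the few significant entries for a later propagation phase. We use the former in our last phase and the latter in our first.

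\subsection{Influence Decay and Coupling Independence}

\begin{definition}\label{def:decay}
A spin system has \emph{influence decay at rate $\delta$} if, for all pins $x,x'$ on the same vertex $v$, all $\alpha$ such that $\alpha+x$ and $\alpha+x'$ are feasible, and all $R\ge1$,
\[
\sum_{u\in S_R(v)}\dtv\left(\mu_u^{\alpha+x},\mu_u^{\alpha+x'}\right)\le\delta(R).
\]
\end{definition}

A permissive system is \emph{$C$-coupling independent} if the following holds for any two pinnings that have the same domain and differ at one vertex: their conditional distributions have a coupling with expected Hamming distance at most $C$. (For an infeasible pinning, the weights inside its domain are ignored.) The next result is needed only in Section~\ref{sec:models}.

\begin{theorem}[{\cite[Section 3]{CFGZZ24}}]\label{thm:CI}
A permissive, $C$-coupling independent spin system with the same weight function on all vertices, and the same on all edges, has influence decay at rate $\delta(R)=2C\cdot2^{-\lceil R/(2C)\rceil}$.
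\end{theorem}

\subsection{Subexponential Exact Counting}

Subexponential algorithms for 3-SAT and its counting version were given in \cite{Ant26,Ope26}. We use the weighted form proved by Gaspers, whose paper comes with a Lean formalization.

\begin{theorem}[{\cite[Theorem 1]{Gas26}}]\label{thm:subexp}
For every $\vartheta>0$ and every integer $D$, there is a deterministic algorithm for the following problem that runs in time $O_{\vartheta,D}(2^{\vartheta M})$. The input consists of $M$ functions $f_1,\dots,f_M$ with integer values in $[-D,D]$. Each depends on at most $D$ variables, and each variable takes at most $D$ values. The output is the sum of $\prod_jf_j$ over all assignments to these variables.
\end{theorem}

The cited theorem counts operations in an arbitrary commutative ring. Our statement follows by working modulo a sufficiently large $2^{O_D(M)}$.

\section{Our Upper Bound}\label{sec:upper}

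Fix a rational $\eta\in(0,1/4]$ and put $N=\lceil1000n/\eps\rceil$. We write $\hO(f)$ for
\[
O_\eta\left(f\cdot N^{C\eta\log(1/\eta)}\right),
\]
where the constant $C$ does not depend on $\eta$. In this section we prove the following more precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:final}
With the parameters in \eqref{eqn:parameters}, \TableCount\ (Algorithm~\ref{alg:main}) runs in expected time $\hO(n^{4/3}\eps^{-2/3})$, and its output satisfies $\Pr\{|\hat Z-Z|>\eps Z\}\le1/10$.
\end{theorem}

\subsection{Technical Overview}

By the chain rule, $Z$ is determined by a product of $n$ conditional marginals. Suppose we could approximate conditional marginals within error $\tau$, in $\hO(1)$ time each. A subcritical branching process would then correct such an approximation to an almost unbiased estimate of variance $\hO(\tau^2)$. With $\hO(1/\tau)$ samples per marginal, the product would have relative variance $O(n\tau^3)$. Taking $n\tau^3=\eps^2$ gives total time $\hO(n/\tau)=\hO(n^{4/3}\eps^{-2/3})$. It remains to prepare the approximations within the same time.

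We expand each conditional marginal as a polynomial in the pins it is conditioned on. Up to degree $s\approx\eta\ln N$, the absolute values of the coefficients sum to $\hO(1)$. So only $\hO(1/\tau)$ coefficients per vertex exceed $\tau$. A Monte Carlo phase with $\hO(1/\tau)$ samples per vertex finds their positions. It is too noisy to give their values, which we store in a table and improve by repeatedly applying a contracting recursion.

The obstacle is that the recursion does not stay within small pinnings. It asks for marginals given $K\ln N$ pins, where $K$ is a constant that is large near the threshold. Expanding these directly would put $K$ into the exponent.

We avoid this by reducing large pinnings to small ones. The probability of a pinning is a linear combination of probabilities of nearby pinnings, and we apply this identity in sweeps over the graph. Each pin that survives a sweep costs a constant factor in weight. We stop after sweep $t$ if at most $s/t$ pins remain. Pins move a distance $O(t)$ in $t$ sweeps, so there are only $e^{O(s\log(1/\eta))}=\hO(1)$ possible outcomes. Because the harmonic series diverges, all but a $1/N$ fraction of the weight stops within a constant number of sweeps. The coefficient of each outcome is therefore a counting problem of size $O_\eta(\log N)$, and Theorem~\ref{thm:subexp} solves it in time $O_\eta(N^\eta)$.

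Finally, the $n$ marginals of the chain rule are conditioned on $n$ different prefixes of the vertex order. When the order is random, each coefficient changes rarely, and one table serves all prefixes.

\subsection{Technical Details}

We start from an exact local recursion. Its proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:local}
There are integer constants $L,r\ge2$ such that the following holds with $\xi=1/(100L^2)$. Let $\alpha+x$ be feasible, where $x$ is a pin on $v$. Then there are a number $\nu>0$, a family $\mathcal B$ of nonempty pinnings, and numbers $\kappa_\beta$ and $w_\beta>0$ for $\beta\in\mathcal B$, such that
\[
\mu(x\mid\alpha)=\nu\Big(1+\sum_{\beta\in\mathcal B}\kappa_\beta\,\mu(\beta\mid\alpha)\Big),\qquad
|\kappa_\beta|\,\mu(\beta\mid\alpha)\le w_\beta,\qquad\sum_{\beta\in\mathcal B}w_\beta\le\xi.
\]
For every $\beta\in\mathcal B$, we have $|\beta|\le L$ and $\dom\beta\subseteq B_r(v)$, and $\alpha+\beta$ is feasible. These data can be computed in constant time from $x$ and the restrictions of the system and of $\alpha$ to $B_r(v)$. The numbers belong to a fixed finite set of rationals.
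\end{lemma}

\paragraph{Queries.}
Greedily fix a configuration $\sigma^*$ of positive weight. Let $v_1,\dots,v_n$ be a uniformly random order of $V$. Put $x_i=(v_i,\sigma^*_{v_i})$ and $\sigma_i=\{x_1,\dots,x_i\}$.

A \emph{query} is a triple $z=(i,x,\alpha)$ such that $\sigma_i+\alpha+x$ is feasible. Its \emph{size} is $|z|=|\alpha|$, and its \emph{answer} is $p(z)=\mu(x\mid\sigma_i+\alpha)$. Decreasing $i$ or removing pins from $\alpha$ gives another query. By the chain rule,
\begin{equation}\label{eqn:chain}
Z=\wt(\sigma^*)\Big/\prod_{i=1}^np(z_i),\qquad\text{where }z_i=(i-1,x_i,\emptyset).
\end{equation}

Let $\nu(z)$, $\mathcal B(z)$, $\kappa_{z,\beta}$ and $w_{z,\beta}$ be the data of Lemma~\ref{lem:local} for $x$ and $\sigma_i+\alpha$. The lemma gives
\begin{equation}\label{eqn:nu}
|p(z)/\nu(z)-1|\le\xi.
\end{equation}
List the pins of $\beta\in\mathcal B(z)$ as $y_1,y_2,\dots$ by increasing vertex number. The \emph{$\beta$-children} of $z$ are the queries $(i,y_j,\alpha+y_1+\dots+y_{j-1})$. There are at most $L$ of them, each of size at most $|z|+L$. For a function $f$ on queries, let $f(z;\beta)$ be the product of $f$ over the $\beta$-children of $z$, and define
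\[
(Ff)(z)=\nu(z)\Big(1+\sum_{\beta\in\mathcal B(z)}\kappa_{z,\beta}\,f(z;\beta)\Big).
\]
Since $p(z;\beta)=\mu(\beta\mid\sigma_i+\alpha)$, we have $Fp=p$. We call $f$ \emph{$\theta$-accurate} if every query $z$ satisfies
\[
|f(z)/p(z)-1|\le\err_\theta(z):=\min\left\{1/L,\ \theta\,2^{|z|/L}\right\}.
\]
For example, $\nu$ is $1$-accurate by \eqref{eqn:nu}.

Algorithm~\ref{alg:correct} corrects an accurate function $g$ at random. Its probabilities $\pi_\beta$ sum to at most $1/(2L)$. We let $X(z;g)$ be its output, except that if the recursion is about to make more than $k$ calls in total, we abort and set $X(z;g)=g(z)$. The parameter $k$ is set below.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Correct(z,g)$}\label{alg:correct}
\KwIn{query $z$, function $g$ on queries}
\KwOut{an estimate of $p(z)$}
choose at most one $\beta\in\mathcal B(z)$, each with probability $\pi_\beta=w_{z,\beta}/(2L\xi)$\;
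\lIf{\textup{none is chosen}}{\Return $(Fg)(z)$}
$Y\gets$ product of independent calls $\Correct(z',g)$ over the $\beta$-children $z'$ of $z$\;
\Return $(Fg)(z)+\nu(z)\,\kappa_{z,\beta}\,\big(Y-g(z;\beta)\big)/\pi_\beta$\;
\end{algorithm}

\paragraph{Tables.}
The M\"obius transform of a function $f$ on queries is
\[
f^\sharp(i,x,\gamma)=\sum_{\gamma'\subseteq\gamma}(-1)^{|\gamma|-|\gamma'|}f(i,x,\gamma'),
\qquad\text{so that}\qquad
f(i,x,\alpha)=\sum_{\gamma\subseteq\alpha}f^\sharp(i,x,\gamma).
\]
A query is \emph{small} if its size is at most a parameter $s$. The algorithm selects a set $\mathcal K$ of small queries, called \emph{keys}. For a small query $z=(j,x,\gamma)$, let $\key(z)$ be the key $(i,x,\gamma)$ with the largest $i\le j$, or $\bot$ if there is none. By convention, every function is $0$ at $\bot$. A \emph{table} is a function $\tab$ on $\mathcal K$. It \emph{has error $\theta$} if
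\[
|\tab(\key(z))-p^\sharp(z)|\le\theta\quad\text{for every small query }z.
\]

Algorithm~\ref{alg:main} is the main algorithm. It has two subroutines, which we describe later. \FindKeys\ selects the keys, and $\Guess(\tab)$ is a function on all queries that is evaluated on demand from the table.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\TableCount$}\label{alg:main}
\KwIn{spin system, error $\eps$}
\KwOut{an estimate $\hat Z$ of $Z$}
fix $\sigma^*$ and draw the order $v_1,\dots,v_n$\;
$\mathcal K\gets\FindKeys()$,\quad $\tab\gets0$,\quad $\theta\gets2^s$\;
\While{$\theta\ge4\tau_1$}{
 $g\gets\Guess(\tab)$\;
 \lForEach{$z\in\mathcal K$}{$\tab'(z)\gets(F^dg)^\sharp(z)$, rounded to a nearest multiple of $\theta/8$}
 $\tab\gets\tab'$,\quad $\theta\gets\theta/2$\;
}
$g\gets\Guess(\tab)$\;
\lFor{$i$ \textup{from} $1$ \textup{to} $n$}{$\hat p_i\gets$ mean of $M_2$ independent copies of $X(z_i;g)$}
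\Return $\hat Z=\wt(\sigma^*)/\prod_{i=1}^n\hat p_i$\;
\end{algorithm}

Let $\tau$ be the largest power of $2$ that is at most $(\eps^2/n)^{1/3}$. Then $1/N\le\tau\le1$. The other parameters are
\begin{equation}\label{eqn:parameters}
\left\{
\begin{aligned}
s&=\lceil\eta\ln N\rceil, & k&=\lceil12L\ln N\rceil,\\
T&=\lceil e^{2L/\eta}\rceil, & \tau_1&=2^{s+3}\tau,\\
A&=16s\,(2/b)^s, & d&=\lceil\log_2(8\cdot4^sA)\rceil,\\
M_1&=\left\lceil\tau^{-1}\ln\big(20(qn+1)^{s+3}\big)\right\rceil,\quad & M_2&=\left\lceil10^4(4A\tau_1)^2\,n/\eps^2\right\rceil.
\end{aligned}
\right.
\end{equation}
Any constant raised to the power $s$ is $\hO(1)$. Hence $A=\hO(1)$ and $d=O(s)$. Both $M_1$ and $M_2$ are $\hO(1/\tau)$, because $n\tau^2/\eps^2\le1/\tau$. We fix a constant $K$, independent of $\eta$, such that $\max\{s+dL,\,kL\}+1\le K\ln N$.

Each single value of $\Guess$, $F^dg$ or $X$ will be given by a formula of size $\hO(1)$, so it can be computed in exact rational arithmetic with an $\hO(1)$ overhead. Only the means and products in the last two lines of Algorithm~\ref{alg:main} use floating point. There, $O(\log N)$ bits suffice to change $\ln\hat Z$ by at most $\eps/4$.

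We first analyze the operator $F$ and the random correction.

\begin{lemma}\label{lem:correct}
Let $g$ be $\theta$-accurate. Then $Fg$ is $(\theta/2)$-accurate. Moreover, for every query $z$,
\[
|X(z;g)/p(z)-1|\le\err_\theta(z)\ \text{ always},\qquad\big|\E[X(z;g)]/p(z)-1\big|\le N^{-2}.
\]
Computing $X(z;g)$ takes $O(k)$ evaluations of $g$, at queries of size at most $|z|+kL$.
\end{lemma}

\begin{proof}
Write $e=\err_\theta(z)$. Every child $z'$ has $\err_\theta(z')\le\min\{1/L,2e\}$. For $0\le u\le1/L$ we have $(1+u)^L-1\le2Lu$. Hence
\begin{equation}\label{eqn:product}
|g(z;\beta)-p(z;\beta)|\le4Le\cdot p(z;\beta).
\end{equation}
Lemma~\ref{lem:local} and $\nu(z)\le2p(z)$ now give
\[
|(Fg)(z)-p(z)|\le8L\xi e\,p(z)\le0.1\,e\,p(z).
\]
This proves the first claim.

Next consider \Correct\ without aborting. If it makes more than $k$ calls, then at least $k/L$ of the first $k$ calls choose some $\beta$. Given the past, each call does so with probability at most $1/(2L)$. By the Chernoff bound, this event has probability at most $e^{-k/(6L)}\le N^{-2}$. The same bound with $k\to\infty$ shows that the recursion ends almost surely.

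We show by induction on the recursion tree that the output has relative error at most $e$. If no $\beta$ is chosen, this follows from the bound on $Fg$. Otherwise, the induction hypothesis shows that $Y$ satisfies \eqref{eqn:product} as well, so $|Y-g(z;\beta)|\le8Le\cdot p(z;\beta)$. The correction term is then at most
\[
2p(z)\cdot\frac{w_{z,\beta}}{\pi_\beta}\cdot8Le=32L^2\xi\,e\,p(z)=0.32\,e\,p(z)
\]
in absolute value, and the total relative error is at most $0.42e$.

It follows that $f(z)=\E[\Correct(z,g)]$ is $\theta$-accurate. Independence of the recursive calls gives $f=Ff$. By the first claim, $f$ is $(\theta2^{-j})$-accurate for every $j$, so $f=p$. Aborting replaces the output by $g(z)$, which also has relative error at most $e$. It therefore changes the expectation by at most $2e\,p(z)N^{-2}\le p(z)N^{-2}$. The last claim holds because $|\mathcal B(z)|=O(1)$.
\end{proof}

The next lemma is the main step. It expresses the probability of any pinning through the probabilities of small ones. For fixed $i$, let $\Omega_i$ be the set of pinnings $\alpha$ such that $\sigma_i+\alpha$ is feasible, and write $m(\alpha)=\mu(\alpha\mid\sigma_i)$.

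\begin{lemma}\label{lem:closure}
For every $i$ and every $\alpha\in\Omega_i$, there are rational coefficients $\phi_\alpha(\gamma)$, indexed by the $\gamma\in\Omega_i$ with $|\gamma|\le s$, such that
\[
\sum_\gamma|\phi_\alpha(\gamma)|\,m(\gamma)\le2^{|\alpha|/L}m(\alpha),\qquad
\Big|m(\alpha)-\sum_\gamma\phi_\alpha(\gamma)\,m(\gamma)\Big|\le\frac{2^{|\alpha|/L}m(\alpha)}{N}.
\]
After $O(n)$ preprocessing time, the nonzero coefficients for any $i$ and any $\alpha$ with $|\alpha|\le K\ln N$ can be listed in $\hO(1)$ time.
\end{lemma}

\begin{proof}
\emph{One step.}
For each vertex $v$, define a matrix $Q_v$ indexed by $\Omega_i$. If $v\notin\dom\omega$, then row $\omega$ is that of the identity matrix. Otherwise write $\omega=\omega^-+x$ with $x$ on $v$, and let $z=(i,x,\omega^-)$. In this case we call the step \emph{active}, and the nonzero entries of row $\omega$ are among
\[
Q_v(\omega,\omega^-)=\nu(z),\qquad Q_v(\omega,\omega^-+\beta)=\nu(z)\kappa_{z,\beta}\quad(\beta\in\mathcal B(z)).
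\]
Multiplying the identity of Lemma~\ref{lem:local} by $m(\omega^-)$ shows that $Q_vm=m$.

Put $\Phi(\omega)=2^{|\omega|/L}m(\omega)$. For an active step, $|\beta|\le L$ gives
\[
\sum_{\omega'}|Q_v(\omega,\omega')|\,\Phi(\omega')\le(1+2\xi)\,\nu(z)\,\Phi(\omega^-).
\]
By \eqref{eqn:nu}, $\Phi(\omega)\ge2^{1/L}(1-\xi)\nu(z)\Phi(\omega^-)$. Since $(1+2\xi)/(1-\xi)\le e^{4\xi}$ and $(\ln2)/L-4\xi\ge1/(2L)$, we obtain
\begin{equation}\label{eqn:drift}
\sum_{\omega'}|Q_v(\omega,\omega')|\,\Phi(\omega')\le e^{-1/(2L)}\,\Phi(\omega).
\end{equation}

\emph{Sweeps.}
In preprocessing, greedily color $V$ with $\chi=\Delta^{r+1}$ colors so that distinct vertices within distance $r$ get different colors. A \emph{sweep} makes one step at every vertex, in order of color, with ties broken by vertex number. A \emph{path} is a sequence of pinnings that starts at $\alpha$ and follows nonzero entries of the matrices $Q_v$ through consecutive sweeps. Its \emph{weight} $W$ is the product of these entries. Let $\alpha_t$ be its pinning after $t$ sweeps.

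Paths have two properties. First, a step at $v$ does not remove or change a pin on another vertex. So sweep $t+1$ has at least $|\alpha_t|$ active steps. Second, a step at $v$ adds pins only in $B_r(v)$, and hence never on another vertex of the same color. So each color class moves the domain by at most $r$. During the first $t$ sweeps, the domain thus stays within
\[
U_t=\{u:\ u\text{ is at distance at most }t\chi r\text{ from }\dom\alpha\}.
\]
We have $|U_t|\le|\alpha|\rho^t$ for the constant $\rho=\Delta^{\chi r+1}$.

\emph{Stopping.}
A path \emph{stops} at the first $t\in\{1,\dots,T\}$ with $|\alpha_t|\le s/t$. If there is no such $t$, it is \emph{cut off} after sweep $T$. Let $\phi_{\alpha,t}(\gamma)$ be the total weight of the paths that stop after sweep $t$ at $\gamma$, and put $\phi_\alpha=\sum_{t=1}^T\phi_{\alpha,t}$. Repeated use of $Q_vm=m$ gives
\[
m(\alpha)=\sum_\gamma\phi_\alpha(\gamma)\,m(\gamma)+\sum_{\text{cut-off paths}}W\cdot m(\alpha_T).
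\]
Give a step from $\omega$ to $\omega'$ the probability $|Q_v(\omega,\omega')|\Phi(\omega')/\Phi(\omega)$, multiplied by $e^{1/(2L)}$ if the step is active. By \eqref{eqn:drift}, the probabilities in each row sum to at most $1$. No stopped or cut-off path is a prefix of another, so their probabilities also sum to at most $1$. That is,
\[
\sum_{\text{stopped or cut-off paths}}|W|\cdot\Phi(\text{last pinning})\cdot e^{(\text{number of active steps})/(2L)}\le\Phi(\alpha).
\]
As $m\le\Phi$, the first inequality of the lemma follows. A cut-off path has at least
\[
\sum_{t=1}^{T-1}|\alpha_t|\ge sH_{T-1}\ge s\ln T\ge2L\ln N
\]
active steps, which gives the second inequality.

\emph{Few outcomes.}
Now let $|\alpha|\le K\ln N$. If $\phi_{\alpha,t}(\gamma)\ne0$, then $\gamma$ is a subset of $U_t\times[q]$ of size at most $s/t$. By \eqref{eqn:subsets} with $\vartheta=\eta\rho^{-t}$, the number of such subsets is at most
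\[
(\rho^t/\eta)^{s/t}\,e^{\eta q|\alpha|}\le(\rho/\eta)^s\,N^{\eta qK}=\hO(1).
\]
We enumerate them for each of the $T=O_\eta(1)$ values of $t$.

\emph{One coefficient.}
Fix $t$ and one such $\gamma\in\Omega_i$. Steps at vertices outside $U_t$ are never active, so we omit them. This leaves at most $t|U_t|=O_\eta(\log N)$ steps.

Represent a pinning by one variable with values in $[q]\cup\{\text{unpinned}\}$ for each vertex outside $\dom\sigma_i$ that is within distance $r$ of $U_t$. For a step at $v$, introduce fresh variables for the vertices of $B_r(v)\setminus\dom\sigma_i$. Add a function of their old and fresh variables that equals the corresponding entry of $Q_v$. This is well defined, because by Lemma~\ref{lem:local} the entry depends only on the pins in $B_r(v)$. We set the function to $0$ if the old pins are infeasible together with $\sigma_i$. Unary functions force the first pinning to be $\alpha$ and the last to be $\gamma$. For each $1\le j<t$, we test $|\alpha_j|>s/j$ by a Boolean circuit of size $O(|U_t|)$, namely a tree of binary adders followed by a comparison. Each gate contributes one variable and one $0/1$-valued function, and a unary function forces the test to succeed.

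The assignments with nonzero product correspond bijectively to the paths that stop after sweep $t$ at $\gamma$, and the product equals the weight of the path. There are $M=O_\eta(\log N)$ functions. They have constant arity, constant domains, and values in a fixed finite set of rationals. We clear denominators and apply Theorem~\ref{thm:subexp} with a constant $\vartheta=\vartheta(\eta)$ so small that $2^{\vartheta M}\le N^\eta$. This computes $\phi_{\alpha,t}(\gamma)$ exactly in time $O_\eta(N^\eta)$.
\end{proof}

We can now define $g=\Guess(\tab)$. To \emph{clip} a number to an interval means to replace it by the nearest point of the interval. Fix $i$.
\begin{enumerate}
\item For a small query $(i,x,\alpha)$, let $\tilde p(i,x,\alpha)$ be $\sum_{\gamma\subseteq\alpha}\tab(\key(i,x,\gamma))$, clipped to $[0,1]$.
\item For $\gamma=\{y_1,y_2,\dots\}\in\Omega_i$ with $|\gamma|\le s$, listed by vertex number, let $\tilde m(\gamma)=\prod_j\tilde p(i,y_j,y_1+\dots+y_{j-1})$.
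\item For any $\alpha\in\Omega_i$, let $\bar m(\alpha)=\sum_\gamma\phi_\alpha(\gamma)\,\tilde m(\gamma)$.
\item For any query $z=(i,x,\alpha)$, let $g(z)$ be $\bar m(\alpha+x)/\bar m(\alpha)$, clipped to $[(1-\xi)\nu(z),(1+\xi)\nu(z)]$. If $\bar m(\alpha)=0$, let $g(z)=\nu(z)$.
\end{enumerate}

\begin{lemma}\label{lem:guess}
The function $g=\Guess(\tab)$ is always $1$-accurate. If $\tab$ has error $\theta\ge1/N$, then $g$ is $(A\theta)$-accurate. For $|z|+1\le K\ln N$, the value $g(z)$ can be computed in $\hO(1)$ time.
\end{lemma}

\begin{proof}
By \eqref{eqn:nu}, the interval in step 4 contains $p(z)$. So clipping does not increase the error, and it ensures a relative error of at most $2\xi/(1-\xi)\le1/L$. This gives the first claim.

Suppose that $\tab$ has error $\theta\ge1/N$. Then $|\tilde p-p|\le2^s\theta$ on small queries. Since all factors lie in $[0,1]$ and $m(\gamma)\ge b^s$,
\[
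|\tilde m(\gamma)-m(\gamma)|\le s2^s\theta\le(A/16)\,\theta\,m(\gamma).
\]
By Lemma~\ref{lem:closure}, $\bar m(\alpha)$ has relative error at most
\[
\big((A/16)\theta+1/N\big)2^{|\alpha|/L}\le(A/8)\,\theta\,2^{|\alpha|/L}.
\]
Thus $\bar m(\alpha)$ and $\bar m(\alpha+x)$ both have relative error at most $u=(A/4)\theta2^{|z|/L}$. If $u\le1/2$, their ratio approximates $p(z)=m(\alpha+x)/m(\alpha)$ with relative error at most $2u/(1-u)\le4u$. If $u>1/2$, the bound $1/L\le4u$ holds by clipping. In both cases the error is at most $\err_{A\theta}(z)$.

Keys are stored in a search tree, so one lookup takes time polylogarithmic in $N$. The time bound follows from Lemma~\ref{lem:closure} and $2^s=\hO(1)$.
\end{proof}

It remains to select the keys. We do this with the estimator $X(z;\nu)$, which needs no table. Its randomness is a \emph{seed} $\omega$ of $k$ independent random integers from a constant range, the $j$-th of which is used by the $j$-th call. Write $X_\omega(z)$ for its value. By Lemma~\ref{lem:correct}, we have $0\le X_\omega(z)\le2$ and $|\E_\omega X_\omega(z)-p(z)|\le N^{-2}\le\tau$. So for small $z$,
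\begin{equation}\label{eqn:sharp}
|X_\omega^\sharp(z)|\le2^{s+1},\qquad\big|\E_\omega X^\sharp_\omega(z)-p^\sharp(z)\big|\le2^s\tau.
\end{equation}

Fix $\omega$ and a pin $x$, and consider the run of the estimator on a query $(i,x,\alpha)$. A call whose pin is on a vertex $u$ needs to know the pinning only on $B_{2r}(u)$. Let $I(i,\alpha)$ be the union of these balls over all calls. It has at most $k'=k\Delta^{2r+1}$ vertices. The run sees $\sigma_i+\alpha$ only by inspecting these vertices one after another, so it has the following property.
\begin{quote}
$(\star)$\quad If $(i,x,\alpha)$ and $(i',x,\alpha')$ are queries, and $\sigma_i+\alpha$ and $\sigma_{i'}+\alpha'$ have the same restriction to $I(i,\alpha)$, then the two runs are identical.
\end{quote}

Call $\alpha$ a \emph{leaf at time $i$} if $(i,x,\alpha)$ is a small query and $\dom\alpha\subseteq I(i,\alpha)$. By $(\star)$, for any small query $(i,x,\alpha)$, the restriction of $\alpha$ to $I(i,\alpha)$ is a leaf with the same run. A leaf is determined by which of the at most $k'$ inspections find a pin of $\alpha$, together with the spins found. By \eqref{eqn:subsets}, there are at most
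\[
J=\eta^{-s}e^{\eta qk'}=\hO(1)
\]
leaves at time $i$. Backtracking over the outcomes of the inspections lists them in $\hO(1)$ time. Define
\[
\Lambda(i)=\bigcup_{\text{leaves }\alpha}I(i,\alpha),\qquad
\mathcal C(i)=\left\{\gamma:\
\begin{array}{l}(i,x,\gamma)\text{ is a small query, and}\\ \dom\gamma\subseteq I(i,\alpha)\text{ for some leaf }\alpha\end{array}\right\}.
\]
Then $|\Lambda(i)|\le Jk'$ and $|\mathcal C(i)|\le J^2$. Algorithm~\ref{alg:keys} recomputes these sets only when a vertex of $\Lambda(i)$ becomes pinned. The index $i'$ in it exists because $\Lambda(i)$ contains the vertex of $x$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\FindKeys()$}\label{alg:keys}
\KwOut{a set $\mathcal K$ of small queries}
$\mathcal K\gets\emptyset$, and draw $M_1$ independent seeds\;
\ForEach{\textup{drawn seed} $\omega$ \textup{and pin} $x$}{
 $i\gets0$\;
 \While{$(i,x,\emptyset)$ \textup{is a query}}{
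  compute $\Lambda(i)$ and $\mathcal C(i)$ for $\omega$ and $x$\;
  $i'\gets\min\{j>i:\ v_j\in\Lambda(i)\}$\;
  \ForEach{$\gamma\in\mathcal C(i)$}{add $(i,x,\gamma)$ to $\mathcal K$, and also $(i',x,\gamma)$ if it is a query\;}
  $i\gets i'$\;
 }
}
\Return $\mathcal K$\;
\end{algorithm}

\begin{lemma}\label{lem:keys}
The expected running time of \FindKeys\ and the expected size of $\mathcal K$ are $\hO(n/\tau)$. With probability at least $19/20$,
\begin{equation}\label{eqn:keys}
|p^\sharp(z)-p^\sharp(\key(z))|\le\tau_1\quad\text{for every small query }z.
\end{equation}
\end{lemma}

\begin{proof}
Fix a seed $\omega$ and a pin $x$. Call the values taken by the variable $i$ the \emph{restart times}. Let $1\le j\le n$ and condition on $v_1,\dots,v_{j-1}$. This determines the last restart time $i<j$, whether the loop continues from it, and the set $\Lambda(i)$. The vertex $v_j$ is uniform among $n-j+1$ vertices, so $j$ is a restart time with probability at most $Jk'/(n-j+1)$. The expected number of restart times is therefore at most $1+Jk'H_n=\hO(1)$. Each takes $\hO(1)$ time, where $i'$ is found from the stored positions of the vertices in $\Lambda(i)$. Summing over $M_1$ seeds and $qn$ pins proves the first claim.

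For the second claim, we make two observations about a small query $(j,x,\gamma)$.

(a) \emph{If $\gamma\notin\mathcal C(j)$, then $X^\sharp_\omega(j,x,\gamma)=0$.} Group the subsets $\gamma'\subseteq\gamma$ by their leaves. By $(\star)$, the group of a leaf $\alpha$ consists of all $\gamma'\subseteq\gamma$ whose restriction to $I(j,\alpha)$ is $\alpha$, and $X_\omega$ is constant on it. Since $\gamma\notin\mathcal C(j)$, some pin of $\gamma$ lies outside $I(j,\alpha)$. Adding or removing this pin pairs up the members of the group with opposite signs.

(b) \emph{If $i$ is the last restart time with $i\le j$, then $X^\sharp_\omega(j,x,\gamma)=X^\sharp_\omega(i,x,\gamma)$.} For each $\gamma'\subseteq\gamma$, the run on $(i,x,\gamma')$ inspects only vertices of $\Lambda(i)$. None of these is among $v_{i+1},\dots,v_j$, so $(\star)$ applies.

Now let $\omega$ be a drawn seed and let $z=(j,x,\gamma)$ be a small query. Put $u_{-1}=0$ and $u_i=X^\sharp_\omega(i,x,\gamma)$ for $0\le i\le j$. Suppose that $u_i\ne u_{i-1}$. By (b), $i$ is a restart time. One of $u_i$ and $u_{i-1}$ is nonzero. By (a) and (b), $\gamma$ belongs to $\mathcal C(i)$ or to the set $\mathcal C$ of the previous restart time. In either case $(i,x,\gamma)$ is a key. So the sequence changes only at keys, and
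\begin{equation}\label{eqn:agree}
X^\sharp_\omega(z)=X^\sharp_\omega(\key(z))\quad\text{for every drawn seed }\omega.
\end{equation}

Condition on the vertex order. Consider all pairs $(z,z')$ where $z=(j,x,\gamma)$ is a small query and $z'$ is $\bot$ or a query $(i,x,\gamma)$. There are at most $(qn+1)^{s+3}$ such pairs. Call a pair \emph{far} if $\Pr_\omega\{X_\omega^\sharp(z)\ne X_\omega^\sharp(z')\}>\tau$. All drawn seeds agree on a given far pair with probability at most $e^{-\tau M_1}$. By the union bound, with probability at least $19/20$ this happens for no far pair. In that case \eqref{eqn:agree} shows that no pair $(z,\key(z))$ is far, and \eqref{eqn:sharp} gives
\[
|p^\sharp(z)-p^\sharp(\key(z))|\le2^{s+2}\tau+2\cdot2^s\tau\le\tau_1.\qedhere
\]
\end{proof}

With the keys in place, each round of the main loop halves the error of the table.

\begin{lemma}\label{lem:refine}
The while loop of \TableCount\ takes $\hO(|\mathcal K|+1)$ time. If \eqref{eqn:keys} holds, then the final function $g$ is $(4A\tau_1)$-accurate.
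\end{lemma}

\begin{proof}
There are $O(\log N)$ rounds. One value $(F^dg)^\sharp(z)$ takes at most $2^s$ evaluations of $F^dg$. Each of these takes $O(1)^d=\hO(1)$ evaluations of $g$, at queries of size at most $s+dL$. The time bound follows from Lemma~\ref{lem:guess}. Since $F^dg$ is always $1$-accurate, the rounded entries have $O(\log N)$ bits.

Assume \eqref{eqn:keys}. We show that $\tab$ has error $\theta$ at the start of each round and at the end of the loop. Initially this holds because $|p^\sharp|\le2^s$ on small queries. We always have $\theta\ge\min\{2^s,2\tau_1\}\ge1/N$. So in a round, $g$ is $(A\theta)$-accurate by Lemma~\ref{lem:guess}, and $F^dg$ is $(2^{-d}A\theta)$-accurate by Lemma~\ref{lem:correct}. On small queries, this gives
\[
|F^dg-p|\le2^{s-d}A\theta\qquad\text{and}\qquad|(F^dg)^\sharp-p^\sharp|\le4^s2^{-d}A\theta\le\theta/8.
\]
Rounding adds at most $\theta/8$. Passing from $z$ to $\key(z)$ adds at most $\tau_1\le\theta/4$. Hence the new table has error $\theta/2$. When the loop ends, $\theta<4\tau_1$, and Lemma~\ref{lem:guess} completes the proof.
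\end{proof}

We now combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:final}]
By Lemmas~\ref{lem:keys} and~\ref{lem:refine}, building the table takes expected time $\hO(n/\tau)$. By Lemmas~\ref{lem:correct} and~\ref{lem:guess}, the last phase takes time $\hO(nM_2)=\hO(n/\tau)$. Finally, $n/\tau=O(n^{4/3}\eps^{-2/3})$.

Condition on an order and a set of keys for which \eqref{eqn:keys} holds. Then the final $g$ is fixed and $(4A\tau_1)$-accurate. The variables $Y_i=\hat p_i/p(z_i)-1$ are independent. Since $|z_i|=0$, Lemma~\ref{lem:correct} gives
\[
|Y_i|\le\frac12,\qquad|\E Y_i|\le N^{-2},\qquad\Var Y_i\le\frac{(4A\tau_1)^2}{M_2}\le\frac{\eps^2}{10^4\,n}.
\]
For $|y|\le1/2$ we have $|\ln(1+y)-y|\le y^2$. Therefore
\[
\E\Big|\sum_i\ln(1+Y_i)\Big|\le\Big(\sum_i\Var Y_i\Big)^{1/2}+\sum_i|\E Y_i|+\sum_i\E Y_i^2
\le\frac{\eps}{100}+\frac{\eps^2}{10^4}+\frac{2n}{N^2}\le\frac{\eps}{80}.
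\]
By Markov's inequality, $|\sum_i\ln(1+Y_i)|\le\eps/4$ with probability at least $19/20$. In that case \eqref{eqn:chain} and the bound on floating-point error give $|\ln(\hat Z/Z)|\le\eps/2$, and hence $|\hat Z-Z|\le\eps Z$. Adding the probability that \eqref{eqn:keys} fails, the total failure probability is at most $1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta$ so small that the exponent $C\eta\log(1/\eta)$ hidden in Theorem~\ref{thm:final} is at most $c$. Halt \TableCount\ when it exceeds ten times the bound on its expected running time. By Markov's inequality, it still succeeds with probability at least $4/5$.
\end{proof}

\paragraph{Remark.}
Theorem~\ref{thm:subexp} is used once, for the coefficients in Lemma~\ref{lem:closure}. The instances there have size $C_\eta\log N$, where $C_\eta$ is doubly exponential in $1/\eta$. An algorithm with running time $2^{\vartheta M}$ for one fixed $\vartheta>0$ would therefore not suffice for our proof.

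\section{Specific Models Revisited}\label{sec:models}

We now give the formal version of Corollary~\ref{cor:informal}. The decay estimates it rests on are all known.

\begin{corollary}\label{cor:formal}
Fix $\Delta\ge3$, $c>0$ and rational model parameters. On $n$-vertex graphs of maximum degree at most $\Delta$, each of the following can be approximated within relative error $\eps$, with probability at least $3/4$, in time $O(n^{4/3+c}\eps^{-2/3-c})$.
\begin{enumerate}
\item The hard-core partition function for $\lambda<\lambda_c(\Delta)$. More generally, the partition function of an antiferromagnetic two-spin system in the strict up-to-$\Delta$ uniqueness region.
\item The number of proper $q$-colorings, if $q\ge11\Delta/6$, or if $\Delta\ge125$ and $q\ge1.809\Delta$, or if $q\ge\Delta+3$ and the girth exceeds a sufficiently large constant depending on $\Delta$.
\item The matching partition function $\sum_M\lambda^{|M|}$, for every $\lambda>0$.
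\end{enumerate}
\end{corollary}

\begin{proof}
The systems in the first two items are permissive and $C$-coupling independent for a constant $C$. For the first item this is shown in \cite{CF24}, using the influence bounds of \cite{CLV23}. For the first two ranges of the second item, it is derived in \cite{CFGZZ24} from the couplings of \cite{CDMPP19,CV25}. For large girth it is due to \cite{CLMM23}. All these cases are collected in \cite[Section 1.1]{CFGZZ24}. Theorem~\ref{thm:CI} gives influence decay at an exponential rate, so Theorem~\ref{thm:main} applies.

Matchings form the hard-core model on the line graph, which has $O(n)$ vertices and maximum degree at most $2\Delta-2$. We check influence decay with the usual alternating-path coupling (cf.\ \cite{CG24}). Let $\mu_H$ be the matching distribution of a subgraph $H$, and put $\theta=\lambda\Delta/(1+\lambda\Delta)$.

To couple $\mu_H$ with $\mu_{H-u}$, reveal the partner of $u$ under $\mu_H$. With probability at least $1-\theta$ there is none, and the two matchings can be made equal. If the partner is $u'$, couple $\mu_{H-u}$ with $\mu_{H-u-u'}$ recursively. The two matchings then differ on a path that starts at $u$ and has at least $j$ edges with probability at most $\theta^j$.

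A feasible pinning amounts to passing to a subgraph $H$. The two values of a further edge $e=uu'$ give $\mu_{H-e}$ and $\mu_{H-u-u'}$. We compare these by deleting $u$ and then $u'$. The $j$-th edge of either path is within distance $j$ of $e$ in the line graph. So influence decay holds at rate $\delta(R)=2\theta^R/(1-\theta)$.
\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

\subsection{Deferred Proofs}

Put $\bar\delta(j)=\delta(j)(1+j\ln\Delta)$. Then $\bar\delta(j)\to0$, and $\delta(j)H_{|S_j(v)|}\le\bar\delta(j)$. We first show that distant pins have little effect on a marginal.

\begin{lemma}\label{lem:ssm}
Let $j\ge2$, and let $x$ be a pin on $v$. Suppose that $\alpha+x$ and $\alpha+\zeta$ are feasible, and that all vertices of $\zeta$ are at distance at least $j$ from $v$. Then
\[
\left|\ln\frac{\mu(x\mid\alpha+\zeta)}{\mu(x\mid\alpha)}\right|\le\frac{\bar\delta(j)}{b}.
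\]
\end{lemma}

\begin{proof}
By the Markov property, $\mu(x\mid\alpha+\zeta)$ is a convex combination of values $\mu(x\mid\alpha+\zeta')$ with $\dom\zeta'=S_j(v)\setminus\dom\alpha$. So we may assume that $\zeta$ has this domain.

We add the pins of $\zeta$ to $\alpha$ one at a time. Suppose that the current pinning is $\alpha'$ and that $t$ pins remain. The distribution $\mu(\cdot\mid\alpha')$ is a mixture of the distributions $\mu(\cdot\mid\alpha'+x')$ over pins $x'$ on $v$. By influence decay, some remaining pin $y$ therefore satisfies
\[
|\mu(y\mid\alpha'+x)-\mu(y\mid\alpha')|\le\delta(j)/t.
\]
Since $j\ge2$, the pinning $\alpha'+x+y$ is feasible, so both probabilities are at least $b$. By Bayes' rule,
\[
\left|\ln\frac{\mu(x\mid\alpha'+y)}{\mu(x\mid\alpha')}\right|=\left|\ln\frac{\mu(y\mid\alpha'+x)}{\mu(y\mid\alpha')}\right|\le\frac{\delta(j)}{bt}.
\]
We add $y$ next. Summing over $t$ proves the lemma.
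\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We choose the constants in the following order.
\begin{itemize}
\item Choose $R\ge2$ with $\bar\delta(R)\le1/2$.
\item Choose $\ell\ge1$ so large that $L=1+\ell\Delta^R$ satisfies $2^{2-\ell}\le1/(100L^2)=\xi$.
\item Choose $j\ge2$ with $L\bar\delta(j)/b\le\ln2$, and put $r=\ell R+j+1$.
\end{itemize}
All ties below are broken by vertex and spin numbers.

Greedily choose a pinning $\zeta$ on $S_{r-1}(v)\setminus\dom\alpha$ such that $\alpha+\zeta$ is feasible, and let $\mu'=\mu(\cdot\mid\alpha+\zeta)$. Both $\zeta$ and the marginal of $\mu'$ on $B_{\ell R}(v)$ are determined by the data on $B_r(v)$.

Call $\beta$ \emph{admissible} if $\dom\beta\subseteq B_{\ell R}(v)$ and $\alpha+\beta$ is feasible. As $j\ge2$, this implies that $\alpha+\zeta+\beta$ is feasible. For admissible $\beta$, define
\[
h(\beta)=\mu(\beta\mid\alpha)/\mu'(\beta).
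\]
By the chain rule and Lemma~\ref{lem:ssm}, $h(\beta)\le2$ whenever $|\beta|\le L$. If $u'\in B_{\ell R}(v)$ is not pinned by $\alpha+\beta$, then
\begin{equation}\label{eqn:martingale}
h(\beta)=\sum_y\mu'(y\mid\beta)\,h(\beta+y),
\end{equation}
where $y$ ranges over the pins on $u'$ for which $\beta+y$ is admissible.

A \emph{pair at $u$} consists of two admissible pinnings $\beta,\beta'$ that have the same domain and differ exactly at $u$. Its \emph{difference} is $h(\beta)-h(\beta')$.

\emph{Claim.} Let $(\beta,\beta')$ be a pair at $u\in B_{(\ell-1)R}(v)$, and suppose that $t$ vertices of $S_R(u)$ are not pinned by $\alpha+\beta$. Then its difference is a nonnegative combination of differences of pairs at vertices of $S_R(u)$. These pairs have domains inside $\dom\beta\cup S_R(u)$, and the coefficients sum to at most $\delta(R)H_t\le1/2$.

We use induction on $t$. If $t=0$, the pinned sphere separates $u$ from $\zeta$. So, given $\alpha$ and the common part of $\beta$ and $\beta'$, the marginal at $u$ does not depend on $\zeta$. This gives $h(\beta)=h(\beta')$.

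Let $t\ge1$. By influence decay, some unpinned $u'\in S_R(u)$ has marginals under $\mu'(\cdot\mid\beta)$ and $\mu'(\cdot\mid\beta')$ at total variation distance at most $\delta(R)/t$. Let $\pi$ be a canonical optimal coupling of these two marginals. By \eqref{eqn:martingale},
\begin{align*}
h(\beta)-h(\beta')={}&\sum_{y,y'}\pi(y,y')\big(h(\beta+y)-h(\beta'+y)\big)\\
&+\sum_{y\ne y'}\pi(y,y')\big(h(\beta'+y)-h(\beta'+y')\big).
\end{align*}
Here $\beta'+y$ is admissible because $u$ and $u'$ are not adjacent. The first sum is a convex combination of differences of pairs at $u$ with $t-1$ unpinned vertices on the sphere, so the induction hypothesis applies to it. The second sum involves pairs at $u'$, with total coefficient at most $\delta(R)/t$. This proves the claim.

By \eqref{eqn:martingale} with $\beta=\emptyset$,
\[
h(x)=1+\sum_{x'\ne x}\mu'(x')\big(h(x)-h(x')\big),
\]
where $x'$ ranges over the admissible pins on $v$. We apply the claim to all differences, $\ell$ times in succession. Each round at least halves the total coefficient, moves the disagreeing vertex by $R$, and adds at most $\Delta^R$ pins. After collecting equal pinnings and dropping zero terms, we obtain
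\[
h(x)=1+\sum_{\beta\in\mathcal B}t_\beta\,h(\beta),\qquad\sum_{\beta\in\mathcal B}|t_\beta|\le2^{1-\ell},
\]
where every $\beta\in\mathcal B$ is admissible and $1\le|\beta|\le L$. Set
\[
\nu=\mu'(x),\qquad\kappa_\beta=t_\beta/\mu'(\beta),\qquad w_\beta=2|t_\beta|.
\]
Multiplying the identity for $h(x)$ by $\nu$ gives the recursion in the lemma. Moreover, $|\kappa_\beta|\mu(\beta\mid\alpha)=|t_\beta|h(\beta)\le w_\beta$ and $\sum_\beta w_\beta\le2^{2-\ell}\le\xi$.

The construction uses only the marginal of $\mu'$ on $B_{\ell R}(v)$, so it depends only on the data on $B_r(v)$. There are finitely many ordered, weighted and pinned balls of radius $r$ up to isomorphism. Hence the numbers lie in a fixed finite set of rationals, and they can be computed in constant time.
\end{proof}

\begin{thebibliography}{CDMPP19}

\bibitem[AFFGW25]{AFFGW25} K.~Anand, W.~Feng, G.~Freifeld, H.~Guo, and J.~Wang. Approximate counting for spin systems in sub-quadratic time. \emph{TheoretiCS}, 2025.

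\bibitem[AJ22]{AJ22} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.}, 51:1280--1295, 2022.

\bibitem[Ant26]{Ant26} Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon:2610.00577, October 2026.

\bibitem[CCLZ26]{CCLZ26} X.~Chen, Z.~Chen, K.~Liu, and X.~Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235, 2026.

\bibitem[CDMPP19]{CDMPP19} S.~Chen, M.~Delcourt, A.~Moitra, G.~Perarnau, and L.~Postle. Improved bounds for randomly sampling colorings via linear programming. In \emph{SODA}, 2019.

\bibitem[CF24]{CF24} X.~Chen and W.~Feng. Rapid mixing via coupling independence for spin systems with unbounded degree. arXiv:2407.04672, 2024.

\bibitem[CFGZZ24]{CFGZZ24} X.~Chen, W.~Feng, H.~Guo, X.~Zhang, and Z.~Zou. Deterministic counting from coupling independence. arXiv:2410.23225, 2024.

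\bibitem[CG24]{CG24} Z.~Chen and Y.~Gu. Fast sampling of $b$-matchings and $b$-edge covers. In \emph{SODA}, 2024.

\bibitem[CLMM23]{CLMM23} Z.~Chen, K.~Liu, N.~Mani, and A.~Moitra. Strong spatial mixing for colorings on trees and its algorithmic applications. In \emph{FOCS}, 2023.

\bibitem[CLV21]{CLV21} Z.~Chen, K.~Liu, and E.~Vigoda. Optimal mixing of Glauber dynamics: Entropy factorization via high-dimensional expansion. In \emph{STOC}, 2021.

\bibitem[CLV23]{CLV23} Z.~Chen, K.~Liu, and E.~Vigoda. Rapid mixing of Glauber dynamics up to uniqueness via contraction. \emph{SIAM J. Comput.}, 52, 2023.

\bibitem[CV25]{CV25} C.~Carlson and E.~Vigoda. Flip dynamics for sampling colorings: Improving $(11/6-\eps)$ using a simple metric. In \emph{SODA}, 2025.

\bibitem[DT26]{DT26} E.~Davies and B.~Tan. Perfect marginal sampling throughout strict tree uniqueness. arXiv:2612.19537, 2026.

\bibitem[ELS26]{ELS26} Exact local sampling from coupling independence. Preprint, arXiv:2612.31093, 2026.

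\bibitem[Gas26]{Gas26} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

\bibitem[JVV86]{JVV86} M.~Jerrum, L.~Valiant, and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 43, 1986.

\bibitem[KM93]{KM93} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM J. Comput.}, 22, 1993.

\bibitem[LBG16]{LBG16} P.~Lofgren, S.~Banerjee, and A.~Goel. Personalized PageRank estimation and search: A bidirectional approach. In \emph{WSDM}, 2016.

\bibitem[MY26]{MY26} T.~Miao and Y.~Yin. Sampling matchings in near-linear time. arXiv:2609.21936, 2026.

\bibitem[Ope26]{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem[PR17]{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.}, 46, 2017.

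\bibitem[Sly10]{Sly10} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS}, 2010.

\bibitem[SS14]{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 42, 2014.

\bibitem[\v{S}VV09]{SVV09} D.~\v{S}tefankovi\v{c}, S.~Vempala, and E.~Vigoda. Adaptive simulated annealing: A near-optimal connection between sampling and counting. \emph{J. ACM}, 56, 2009.

\bibitem[TWWY25]{TWWY25} M.~Thorup, H.~Wang, Z.~Wei, and M.~Yang. PageRank centrality in directed graphs with bounded in-degree. arXiv:2508.01257, 2025.

\bibitem[Wei06]{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.

\bibitem[YZ26]{YZ26} Y.~Yin and X.~Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741, 2026.

\end{thebibliography}

\end{document}
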